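# On the two correlation lengths of the Potts model in the ordered phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covariance matrix of the Potts model in an ordered phase has two nontrivial eigenvalues, with correlation lengths $\xi^{(1)}\ge\xi^{(2)}$. Borgs and Chayes asked whether this inequality is strict. We prove that it is, in every dimension $d\ge3$ and at every inverse temperature above the slab threshold. More precisely, for the Random-Cluster model with any $q>1$, the covariance of the infinite cluster exceeds the probability of a finite connection by a factor exponential in the distance. For the Ising model, this covers all $\beta>\beta_c$. We obtain the same conclusion at all temperatures in a positive field and, along the axes, in the planar model with $q>4$ at low temperature.

## 1. Introduction

When the $q$-state Potts model orders, its permutation symmetry is reduced from $S_q$ to $S_{q-1}$. Fluctuations of the dominant color and fluctuations among the other colors need then no longer decay at the same rate. Borgs and Chayes [BC] diagonalized the covariance matrix and expressed both rates in terms of the Random-Cluster model. The first length, $\xi^{(1)}$, governs the covariance of the events that two vertices belong to the infinite cluster. The second, $\xi^{(2)}$, governs the probability that they belong to the same finite cluster. They observed that $\xi^{(1)}\ge\xi^{(2)}$ and asked whether the inequality is strict [BC, after (1.10)].

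The evidence pointed both ways. The two rates coincide for Bernoulli percolation in every dimension [CCGKS], and for the planar Ising model [MW, BC]. On the other hand, simulations of planar Potts models at their first-order transition suggest that they differ [JK]. Scattering theory also predicts a kink–antikink bound state in the planar scaling limit for $3<q\le4$ [CZ].

Each of the two functions has since been studied in depth. Finite clusters are controlled by the coarse graining of Pisztora [Pis], which Bodineau [Bod] extended to the whole ordered phase of the Ising model. Exponential decay of truncated Ising correlations in that phase was proved in [DGR]. For $d\ge3$, Ornstein–Zernike asymptotics are known at very low temperature for Ising covariances [BF] and for finite Random-Cluster connections [CG]. They are known for finite connections throughout the supercritical phase of Bernoulli percolation [FH, AK]. To our knowledge, the comparison of the two rates has remained open.

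Here we answer the question for $d\ge3$, everywhere above the slab threshold. We bound the covariance from below by a sum over *chains* of adjacent finite clusters, in which each junction carries a weight proportional to $q-1$. This bound holds at all temperatures and uses no mixing property. For $d\ge3$, a long finite cluster is narrow at a positive fraction of places. Cutting it at any subset of these places produces a chain, and the sum over subsets gives an exponential gain.

Several tools are borrowed. Our exploration lemma is the decision-tree form of the FKG inequality; compare [DRT, Gla]. Bounding the size of a conditioned cluster before splitting it is a strategy used in [AOV] for long-range models and in [AK] for supercritical percolation. The use of local modifications goes back to [Kes, AG]. The new ingredient is the chain inequality, Proposition 4.3.

Section 2 contains the definitions, and the results are stated in Section 3.

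## 2. Model and notations

### 2.1. Graphs

We work on the nearest-neighbor lattice $\mathbb Z^d$, $d\ge2$. Distances and diameters refer to the supremum norm $\|\cdot\|$. We write $\Lambda_M=\{-M,\dots,M\}^d$ and $\Lambda_M(z)=z+\Lambda_M$. An edge *touches* a set $B$ if it has an endpoint in $B$, and $\partial B$ is the set of edges with exactly one endpoint in $B$.

### 2.2. Random-Cluster model

Let $q\ge1$. On a finite graph with edge weights $v_e\ge0$, the Random-Cluster measure gives to $\omega\in\{0,1\}^E$ a probability proportional to $q^{k(\omega)}\prod_e v_e^{\omega_e}$, where $k(\omega)$ is the number of clusters. We denote by $C_Y$ the set of vertices connected to $Y$.

Fix $p=1-e^{-\beta}\in(0,1)$ and $h\ge0$. Lattice edges have weight $v=p/(1-p)$. When $h>0$, each vertex is also joined to a ghost vertex $\mathfrak g$ by an edge of weight $v_h=e^h-1$.

Let $\Phi_M$ be the measure on the edges touching $\Lambda_M$, with all vertices outside $\Lambda_M$ identified with $\mathfrak g$. The wired measure is $\Phi=\lim_M\Phi_M$. We write $z\leftrightarrow\infty$ if $C_z$ is infinite or contains $\mathfrak g$.

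For finite $B\subset\mathbb Z^d$, let $\Phi^B$ and $\Phi_M^B$ be these measures conditioned on all edges touching $B$ being closed. The zero-field measure on the edges inside a finite set $S$, with boundary condition $\eta$, is denoted by $\Phi_{S,\eta}$. The free boundary condition is $\eta=0$.

We use the following standard facts [Gri, Chapters 3–5].

**Monotonicity.** Given the states of some edges, the others follow the Random-Cluster measure on the graph obtained by deletion and contraction. All these measures satisfy the FKG inequality, and deleting edges decreases them stochastically. In particular, $\Phi^B$ decreases with $B$, and it dominates $\Phi_{S,0}$ when $S\cap B=\varnothing$.

**Finite energy.** In finite volume, given all other edges, $e$ is open with probability
$$\frac{v_e}{v_e+1}\ \text{ if its endpoints are connected without } e,\qquad \frac{v_e}{v_e+q}\ \text{ otherwise.}\tag{2.1}$$
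Hence there is $\delta>0$ with the following property. If every configuration in $\mathcal A$ can be turned into one in $\mathcal A'$ by changing edges of a fixed finite set $F$, then
$$\Phi(\mathcal A')\ge\delta^{|F|}\Phi(\mathcal A).\tag{2.2}$$
The same holds for $\Phi^B$ when no edge of $F$ touches $B$.

**Convergence.** For finite $B$ and $S$,
$$\lim_{M\to\infty}\Phi^B_M(z\leftrightarrow\mathfrak g\ \ \forall z\in S)=\Phi^B(z\leftrightarrow\infty\ \ \forall z\in S).\tag{2.3}$$
The lower bound holds because $\Phi_M^B$ dominates $\Phi^B$. For the upper bound, replace the target by $\{\mathfrak g\}\cup\Lambda_m^{\rm c}$, then let $M\to\infty$ and $m\to\infty$.

### 2.3. The two correlation lengths

Define
$$\tau(x)=\Phi(0\leftrightarrow x,\ 0\not\leftrightarrow\infty),\qquad \Gamma(x)=\Phi(0\leftrightarrow\infty,\ x\leftrightarrow\infty)-\Phi(0\leftrightarrow\infty)^2 .$$
For integer $q\ge3$ and $h=0$, consider the Potts measure with boundary color $1$. By [BC, (1.4)–(1.5)], the matrix $\big(q^2\operatorname{Cov}(\mathbf 1_{\sigma_0=a},\mathbf 1_{\sigma_x=b})\big)_{a,b}$ has, besides $0$, the eigenvalues
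$$G^{(1)}(x)=q\,\tau(x)+q(q-1)\Gamma(x),\qquad G^{(2)}(x)=q\,\tau(x),\tag{2.4}$$
with multiplicities $1$ and $q-2$. The limits
$$1/\xi^{(i)}=-\lim_{n\to\infty}\tfrac1n\log G^{(i)}(ne_1)$$
exist [BC]. For $q=2$, the truncated Ising correlation is $\langle\sigma_0;\sigma_x\rangle^+=\tau(x)+\Gamma(x)$.

### 2.4. The slab threshold

Let $d\ge3$, $h=0$ and $S(\ell,N)=\{0,\dots,\ell-1\}\times\{-N,\dots,N\}^{d-1}$. The slab threshold $p_{\rm slab}$ is the infimum of those $p$ for which there exist $\ell\ge1$ and $\alpha>0$ with
$$\Phi_{S(\ell,N),0}(0\leftrightarrow z)\ge\alpha\qquad\text{for all } N \text{ and all } z\in S(\ell,N).\tag{2.5}$$
One has $p_c\le p_{\rm slab}<1$. The equality $p_{\rm slab}=p_c$ is conjectured for all $q\geq 1$ [Pis] and proved for $q=2$ [Bod].

Given $N$, call $i\in\mathbb Z^d$ *good* if the following two conditions hold, and *bad* otherwise:

- $\Lambda_N(Ni)$ contains an open path of diameter at least $N$;
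- any two open paths of diameter at least $N$ in $\Lambda_{3N}(Ni)$ are connected inside that box.

By [Pis, Theorem 3.1], for $p>p_{\rm slab}$,
$$\lim_{N\to\infty}\ \sup_\eta\ \Phi_{\Lambda_{6N},\eta}(0\text{ is bad})=0.\tag{2.6}$$

## 3. Results

### 3.1. Strict inequality in dimensions three and higher

Our main result is a pointwise comparison, uniform in the direction.

**Theorem 3.1.** *Let $d\ge3$, $q>1$, $h=0$ and $p\in(p_{\rm slab},1)$. There exists $c>0$ such that*
$$\Gamma(x)\ge c\,e^{c\|x\|}\,\tau(x)\qquad\text{for all }x\in\mathbb Z^d.\tag{3.1}$$

**Corollary 3.2.** *Let $d\ge3$ and $h=0$.*

1. *For every integer $q\ge3$ and every $p\in(p_{\rm slab},1)$, one has $\xi^{(1)}>\xi^{(2)}$.*
2. *For the Ising model at any $\beta>\beta_c$, there is $c>0$ such that $\langle\sigma_0;\sigma_x\rangle^+\ge c\,e^{c\|x\|}\tau(x)$ for all $x$.*

*Proof.* By (2.4) and (3.1), $1/\xi^{(1)}\le1/\xi^{(2)}-c$, and $1/\xi^{(2)}$ is finite by finite energy. The second claim follows from $p_{\rm slab}=p_c$. ∎

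**Remark 3.3.** Neither $q>1$ nor $d\ge3$ can be dropped, since the rates agree for $q=1$ and for $d=q=2$. We do not assume that the free and wired measures coincide, nor that $\xi^{(1)}$ is finite. For $q\neq2$, we make no claim on the conjecturally empty interval $(p_c,p_{\rm slab}]$, nor at $p_c$.

### 3.2. Strict inequality in a positive field

A field removes the restrictions on the dimension and on the temperature.

**Theorem 3.4.** *Let $d\ge2$, $q>1$, $h>0$ and $p\in(0,1)$. Then (3.1) holds for some $c>0$.*

Theorems 3.1 and 3.4 are proved in Sections 4 and 5.

### 3.3. The planar model

In the plane and at zero field, nothing forces a finite cluster to be narrow. The junction weights then compete with the entropic repulsion between the two sides of the cluster. At low temperature, they prevail as soon as $q>4$.

**Theorem 3.5.** *Let $d=2$, $h=0$ and $q>4$. Then*
$$\liminf_{p\uparrow1}\ \frac1{1-p}\ \liminf_{n\to\infty}\ \frac1n\log\frac{\Gamma(ne_1)}{\tau(ne_1)}\ \ge\ \frac{(q-4)^2}{q-2}.$$
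*In particular, $\xi^{(1)}>\xi^{(2)}$ for every integer $q\ge5$ and all large $\beta$.*

The proof is in Section 6. We do not decide the other planar cases.

## 4. The chain inequality

In this section, $q>1$, $p\in(0,1)$, $h\ge0$ and $x\in\mathbb Z^d$ are arbitrary.

### 4.1. Technical preparations

**Lemma 4.1.** *Consider a Random-Cluster measure on a finite graph and a set of vertices $Y$. Let $\mathcal G$ be the $\sigma$-algebra generated by $C_Y$ and the states of the edges touching it. For increasing functions $F$ and $f$,*
$$\operatorname{Cov}(F,f)\ \ge\ \operatorname{Cov}\big(F,\mathbb E[f\mid\mathcal G]\big)\ \ge\ 0 .$$

*Proof.* Reveal the edges one at a time. As long as possible, choose an edge touching a vertex already known to be in $C_Y$. This stage ends at a stopping time $\sigma$, at which the revealed information is $\mathcal G$. Then reveal the remaining edges.

Let $\Delta_tF$ and $\Delta_tf$ be the increments of the Doob martingales. By the FKG inequality for the conditional measure, both are nonnegative if the $t$-th edge is open, and both are nonpositive if it is closed. Hence $\Delta_tF\,\Delta_tf\ge0$. The two covariances equal $\mathbb E\sum_t\Delta_tF\,\Delta_tf$ and $\mathbb E\sum_{t\le\sigma}\Delta_tF\,\Delta_tf$, respectively. ∎

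For a finite nonempty $B\subset\mathbb Z^d$, let $T(B)$ be the set of its vertices with maximal first coordinate. Set
$$Y(B)=T(B)+e_1,\qquad Y(\varnothing)=\{0\}.$$
To each vertex $a$ we associate a neighbor $a^\circ$, namely $a^\circ=a+e_2$ if $h=0$ and $a^\circ=\mathfrak g$ if $h>0$. Let $v_\circ$ be the weight of the edge $\{a,a^\circ\}$. For finite sets $\varnothing\ne B\subset B'$, the *junction weight* is
$$w(B,B')=\frac{\kappa}{|T(B)|}\,\Phi^{B'}\big(a^\circ\leftrightarrow\infty\ \ \forall a\in T(B)\big),\qquad \kappa=\frac{q-1}{q}\cdot\frac{v\,v_\circ}{q+v+v_\circ+v\,v_\circ}.$$
We define $w_M$ in the same way, using $\Phi_M^{B'}$ and connections to $\mathfrak g$.

### 4.2. The influence of a deleted set

Fix $M$ with $x\in\Lambda_M$ and put
$$u(B)=\Phi_M^B(x\not\leftrightarrow\mathfrak g).$$
This function is nondecreasing in $B$, and it equals $1$ when $x\in B$. The next lemma bounds the effect of deleting one piece from below by the effect of deleting the next one.

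**Lemma 4.2.** *Let $B^-\subset B\subset\Lambda_{M-1}$, with $B\neq\varnothing$, $x\notin B$ and $T(B)\cap B^-=\varnothing$. Then*
$$u(B)-u(B^-)\ \ge\ \sum_{A\subset\Lambda_M}\Phi_M^B\big(C_{Y(B)}=A\big)\;w_M(B,B\cup A)\;\big(u(B\cup A)-u(B)\big).$$

*Proof.* Write $T=T(B)$ and $Y=Y(B)$. If $a^\circ\in B$ for some $a\in T$, the right-hand side vanishes, so we may exclude this case. Expectations and covariances below refer to $\Phi_M^B$. Set
$$f=\mathbf 1_{x\leftrightarrow\mathfrak g},\qquad X_a=\mathbf 1_{a+e_1\leftrightarrow a^\circ},\qquad X=\sum_{a\in T}X_a .$$

*Step 1: restoring one vertex.* Fix $a\in T$. To the graph with $B$ deleted, add back $a$ and the two edges $\{a,a+e_1\}$ and $\{a,a^\circ\}$. The result is a subgraph of the graph with $B^-$ deleted. Summing over the states of the two added edges multiplies the weight of the remaining configuration by
$$\Psi=q+v+v_\circ+\frac{vv_\circ}{q}+\frac{q-1}{q}\,vv_\circ X_a .$$
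By monotonicity, $1-u(B^-)\ge\mathbb E[\Psi f]/\mathbb E[\Psi]$, whereas $1-u(B)=\mathbb E[f]$. Since $\Psi\le q+v+v_\circ+vv_\circ$ and $\operatorname{Cov}(X_a,f)\ge0$,
$$u(B)-u(B^-)\ge\frac{\operatorname{Cov}(\Psi,f)}{\mathbb E[\Psi]}\ge\kappa\operatorname{Cov}(X_a,f).$$
Averaging over $a$ gives
$$u(B)-u(B^-)\ge\frac\kappa{|T|}\operatorname{Cov}(X,f).\tag{4.1}$$

*Step 2: extracting a finite cluster.* Let $W$ be the indicator of the event that $\mathfrak g\notin C_Y$ and $a^\circ\leftrightarrow\mathfrak g$ for all $a\in T$.

We claim that $X+W$ is increasing. As $X$ is increasing, it suffices to consider $\omega\le\omega'$ with $W(\omega)=1$ and $W(\omega')=0$. In this case $X(\omega)=0$. In $\omega'$, all the $a^\circ$ are still connected to $\mathfrak g$, and so is some vertex of $Y$. Hence $X(\omega')\ge1$, which proves the claim.

Let $\bar f=\mathbb E[f\mid\mathcal G]$. Applying Lemma 4.1 to $X$ and then to $X+W$,
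$$\operatorname{Cov}(X,f)\ge\operatorname{Cov}(X,\bar f)\ge-\operatorname{Cov}(W,\bar f)=\mathbb E\big[W\,(\mathbb E[f]-\bar f)\big].\tag{4.2}$$
On $\{C_Y=A\}$ with $A\subset\Lambda_M$, the edges not touching $A$ have conditional law $\Phi_M^{B\cup A}$. Therefore, on this event,
$$\mathbb E[f]-\bar f=u(B\cup A)-u(B),\qquad \mathbb E[W\mid\mathcal G]=\Phi_M^{B\cup A}(a^\circ\leftrightarrow\mathfrak g\ \ \forall a\in T).$$
Inserting these identities into (4.2) and using (4.1) concludes the proof. ∎

### 4.3. Chains

A *chain* from $0$ to $x$ is a sequence $\mathbf B$ of finite sets
$$\varnothing=B_0\subset B_1\subset\dots\subset B_{k+1}\subset\mathbb Z^d,\qquad k\ge0,$$
such that $Y(B_i)\subset B_{i+1}$ for $0\le i\le k$, and $x\in B_{k+1}\setminus B_k$. We associate to it the local event
$$\mathcal E_{\mathbf B}=\big\{C_{Y(B_i)}=B_{i+1}\setminus B_i\ \text{ for }0\le i\le k\big\}.$$

**Proposition 4.3.** *With the sum running over all chains from $0$ to $x$,*
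$$\Gamma(x)\ \ge\ \sum_{\mathbf B}\Phi(\mathcal E_{\mathbf B})\ \Phi^{B_k}(x\leftrightarrow\infty)\ \prod_{i=1}^kw(B_i,B_{i+1}).$$

*Proof.* Passing to complementary events and conditioning on $C_0$,
$$\operatorname{Cov}_{\Phi_M}\big(\mathbf 1_{0\leftrightarrow\mathfrak g},\mathbf 1_{x\leftrightarrow\mathfrak g}\big)=\sum_{B_1\subset\Lambda_M}\Phi_M(C_0=B_1)\,\big(u(B_1)-u(B_0)\big).$$
We treat each factor $u(B_i)-u(B_{i-1})$ as follows.

- If $x\in B_i$, it equals $\Phi_M^{B_{i-1}}(x\leftrightarrow\mathfrak g)$, and we stop.
- If $x\notin B_i$ and $B_i\not\subset\Lambda_{M-1}$, we bound it from below by $0$.
- Otherwise, we apply Lemma 4.2 with $B^-=B_{i-1}$ and set $B_{i+1}=B_i\cup A$. The lemma applies because $Y(B_{i-1})\subset B_i$ forces $T(B_i)\cap B_{i-1}=\varnothing$.

The sets grow strictly, so the procedure terminates. By the Markov property,
$$\prod_{i=0}^k\Phi_M^{B_i}\big(C_{Y(B_i)}=B_{i+1}\setminus B_i\big)=\Phi_M(\mathcal E_{\mathbf B}).$$
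This gives the finite-volume form of the claim, with the sum restricted to chains contained in $\Lambda_{M-1}$. We let $M\to\infty$, using (2.3) and Fatou's lemma. ∎

The chains with $k=0$ alone give
$$\Gamma(x)\ge\Phi(0\leftrightarrow\infty)\,\tau(x).\tag{4.3}$$

## 5. Cutting a long finite cluster

In this section, the assumptions of Theorem 3.1 or of Theorem 3.4 are in force. Constants may depend on $d,q,p,h$, but not on $x$. By symmetry, we assume that $x_1=\|x\|=n$. By (4.3), it is enough to treat large $n$.

If $h=0$, take $\ell$ and $\alpha$ from (2.5) and set $L=\ell+1$. If $h>0$, set $L=2$. Define a set of *levels* and the corresponding slabs by
$$\mathcal J=3L\mathbb Z\cap[3L,n-3L],\qquad S_j=\{z:|z_1-j|\le L\}\quad(j\in\mathcal J).$$
No edge touches two of these slabs, and none of them contains $0$ or $x$. For large $n$, $|\mathcal J|\ge n/(4L)$.

Let $\mathcal F=\{0\leftrightarrow x,\ 0\not\leftrightarrow\infty\}$, so that $\Phi(\mathcal F)=\tau(x)$. A level $j$ is *$K$-narrow* if $|C_0\cap S_j|\le K$.

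### 5.1. Narrow levels

**Lemma 5.1.** *There exists $K$ such that, for all large $n$,*
$$\Phi\big(\text{at least half of the levels are $K$-narrow}\ \big|\ \mathcal F\big)\ge\tfrac12 .$$

*Proof.* Open a shortest path from $0$ to $x$ and close all other edges touching it. By finite energy, $\tau(x)\ge e^{-bn}$ for some $b<\infty$.

*The case $h>0$.* Conditioning on the lattice edges and applying (2.1) to the ghost edges gives
$$\Phi(|C_0|\ge s,\ 0\not\leftrightarrow\infty)\le\Big(\frac q{q+v_h}\Big)^s .$$
So, for a suitable $b'$, we have $|C_0|\le b'n$ with conditional probability at least $1/2$. In that case, at least half of the levels are $8Lb'$-narrow.

*The case $h=0$.* Let $N$ be a large constant, and let $n>6N$. On $\mathcal F$, the set
$$\mathbf C=\{i\in\mathbb Z^d:\ C_0\cap\Lambda_N(Ni)\ne\varnothing\}$$
is finite and connected, and it contains $0$. Let $\mathbf S$ be the set of neighbors of $\mathbf C$ in the infinite component of $\mathbb Z^d\setminus\mathbf C$. This set is $*$-connected, meaning connected when points at distance $1$ in the supremum norm are declared adjacent ([DP, Lemma 2.1], [Tim]).

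Every $i\in\mathbf S$ is bad. Indeed, $C_0$ meets $\Lambda_{2N}(Ni)$ and leaves $\Lambda_{3N}(Ni)$, so it contains a path of diameter at least $N$ in the latter box. If $i$ were good, this path would be connected to $\Lambda_N(Ni)$, contradicting $i\notin\mathbf C$.

The set $\mathbf S$ meets both halves of the first coordinate axis. Hence it has at most $b_d^{\,s}$ possible values of cardinality $s$, with $b_d$ depending only on $d$. Each of them contains at least $25^{-d}s$ points whose boxes $\Lambda_{6N}(Ni)$ are disjoint. By (2.6) and the Markov property, we can fix $N$ so that
$$\Phi(\mathcal F,\ |\mathbf S|\ge s)\le e^{-s}\qquad\text{for all }s\ge1.$$
Thus $|\mathbf S|\le bn+1$ with conditional probability at least $1/2$.

We now use $d\ge3$. Let $H_t=\{i:i_1=t\}$. Given $i\in\mathbf C\cap H_t$, take the point following the last point of $\mathbf C$ on the ray $i+\mathbb Ne_2$, and do the same on the ray $i+\mathbb Ne_3$. These two points belong to $\mathbf S\cap H_t$, and together they determine $i$. Therefore
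$$|\mathbf C\cap H_t|\le|\mathbf S\cap H_t|^2 .$$
Setting $\gamma_j=\sum_{t:\,|Nt-j|\le L+N}|\mathbf S\cap H_t|$, we obtain
$$|C_0\cap S_j|\le(2N+1)^d\gamma_j^2,\qquad \sum_{j\in\mathcal J}\gamma_j\le(2L+2N+1)\,|\mathbf S| .$$
When $|\mathbf S|\le bn+1$, at least half of the $\gamma_j$ are therefore bounded by a constant. ∎

We fix this $K$ and say simply *narrow*.

### 5.2. Construction of a chain

Let $J=\{j_1<\dots<j_k\}\subset\mathcal J$. Let $\mathcal F_J$ be the event that $\mathcal F$ occurs and that every level in $J$ is narrow. We turn each $\omega\in\mathcal F_J$ into a configuration realizing a chain. Write $C=C_0(\omega)$.

**Step 1: straightening.** For $j\in J$, let $P\subset\mathbb Z^{d-1}$ be the projection of $C\cap S_j$ along $e_1$. It is nonempty and has at most $K$ points. Let $\hat P$ be the set of points within distance $1$ of $P$, and let $P_1,\dots,P_r$ be its connected components.

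Let $y_l$ be the lexicographically first point of $P\cap P_l$. Then $r\le K$, and the points $y_l$ are at mutual distance at least $3$. Define
$$D_j=\{j-L,\dots,j+L\}\times\hat P.$$
Inside $D_j$, we distinguish the *plates* $\{j\pm L\}\times P_l$ and the *segments* $\{j-L,\dots,j+L\}\times\{y_l\}$.

Since $C\cap S_j\subset D_j$, each open edge of $C$ in $\partial D_j$ joins a plate to a vertex outside $S_j$. For every $j\in J$, we modify the edges touching $D_j$ as follows:

- the open edges of $C$ in $\partial D_j$ remain open;
- all edges inside a plate or inside a segment are opened;
- all other edges touching $D_j$, including ghost edges, are closed.

Call the result $\omega'$. Let $C'$ be the union of $C\setminus\bigcup_jD_j$ with all plates and segments. By construction, $\partial C'$ is closed in $\omega'$.

Moreover, $C'$ is connected in $\omega'$. Indeed, a passage of an open path of $C$ through $D_j$ stays above a single $P_l$. It can therefore be replaced by a path in the corresponding plates and segment. Each $P_l$ is reached in this way, because it meets $P$. Hence $C_0(\omega')=C'$, and $x\in C'$.

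**Step 2: cutting.** For $1\le i\le k$, let $B_i$ be the cluster of $0$ in the restriction of $\omega'$ to $\{z_1\le j_i\}$. Set $B_0=\varnothing$ and $B_{k+1}=C'$. These sets are nested.

For $1\le i\le k$, the set $T(B_i)$ consists of midpoints of segments at level $j_i$. The open edges of $\partial B_i$ are exactly the edges $\{a,a+e_1\}$ with $a\in T(B_i)$. It follows that $\mathbf B=(B_0,\dots,B_{k+1})$ is a chain. Close these edges for every $i$, and call the result $\omega''$.

We check that $\omega''\in\mathcal E_{\mathbf B}$. The boundary of $B_{i+1}\setminus B_i$ is closed in $\omega''$, and the edges inside this set are the same as in $\omega'$. This settles the case $i=0$. For $i\ge1$, each vertex of $B_{i+1}\setminus B_i$ is joined to $0$ by an $\omega'$-open path in $B_{i+1}$. After its last visit to $B_i$, this path starts from $Y(B_i)$ and stays in $B_{i+1}\setminus B_i$. Thus $C_{Y(B_i)}(\omega'')=B_{i+1}\setminus B_i$.

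Let $\mathcal B_J$ be the set of chains obtained in this way from $\mathcal F_J$. Such a chain determines $J$, through the first coordinates of the sets $T(B_i)$. So the sets $\mathcal B_J$ are pairwise disjoint.

**Lemma 5.2.** *There exists $c_1>0$ such that, for all $J\subset\mathcal J$,*
$$\sum_{\mathbf B\in\mathcal B_J}\Phi(\mathcal E_{\mathbf B})\ge c_1^{|J|}\,\Phi(\mathcal F_J).$$

*Proof.* Partition $\mathcal F_J$ according to the value of $(D_j)_{j\in J}$. On each part, the map $\omega\mapsto\omega''$ only changes edges in a fixed set of cardinality at most $(2d+1)(2L+1)3^dK|J|$. We can thus apply (2.2) to each part.

Different parts produce different chains, because $B_{k+1}\cap\{z_1=j+L\}=\{j+L\}\times\hat P$ determines $D_j$. Summing over the parts gives the claim. ∎

### 5.3. Lower bound on the junction weights

**Lemma 5.3.** *There exists $c_2>0$ such that, for all $J$, all $\mathbf B\in\mathcal B_J$ and all $1\le i\le k$,*
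$$\Phi^{B_k}(x\leftrightarrow\infty)\ge c_2,\qquad w(B_i,B_{i+1})\ge c_2 .$$
*The first bound also holds when $k=0$.*

*Proof.* Recall that $|T(B_i)|\le K$. If $h>0$, then $w(B_i,B_{i+1})\ge\kappa/K$, and the first bound follows by opening the ghost edge at $x$.

Let $h=0$. Suppose that a finite set $B$ avoids the slab $\{z:a_1\le z_1<a_1+\ell\}$. By (2.5) and monotonicity,
$$\Phi^B(a\leftrightarrow\infty\text{ inside this slab})\ge\alpha.\tag{5.1}$$
Taking $a=x$ and $B=B_k$ gives the first bound.

For the second, let $j=j_i$ and $S^\circ=\{z:|z_1-j|<L\}$. The set $I=C'\cap S^\circ$ consists of the interiors of $r\le K$ segments. Put $B=C'\setminus I$. By (5.1) and FKG, with $\Phi^B$-probability at least $\alpha^K$, every midpoint $(j,y_l)$ is connected to infinity inside $S^\circ$.

On this event, close all edges touching $I$, and open all edges inside the tubes
$$\{(t,y):|t-j|<L,\ \|y-y_l\|=1\},\qquad l=1,\dots,r.$$
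These tubes are disjoint from $C'$, and they are connected because $d\ge3$. A path in $S^\circ$ can enter or leave a segment only through its tube. After the modification, every tube is therefore connected to infinity, and so is every vertex $(j,y_l)+e_2$.

Only a bounded number of edges were changed, and none of them touches $B$. Moreover, $\Phi^{C'}$ is $\Phi^B$ conditioned on the edges touching $I$ being closed. Hence (2.2) gives
$$\Phi^{C'}\big(a+e_2\leftrightarrow\infty\ \ \forall a\in T(B_i)\big)\ge c$$
for a constant $c>0$. Since $B_{i+1}\subset C'$, monotonicity yields $w(B_i,B_{i+1})\ge c\kappa/K$. ∎

### 5.4. Proof of Theorems 3.1 and 3.4

Let $\mathcal N$ be the number of narrow levels. Proposition 4.3 and Lemmas 5.2 and 5.3 give
$$\Gamma(x)\ \ge\ c_2\sum_{J\subset\mathcal J}(c_1c_2)^{|J|}\,\Phi(\mathcal F_J)\ =\ c_2\,\Phi\big[\mathbf 1_{\mathcal F}\,(1+c_1c_2)^{\mathcal N}\big].$$
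By Lemma 5.1, for large $n$, the right-hand side is at least
$$\tfrac12c_2\,(1+c_1c_2)^{n/(8L)}\,\tau(x).$$
Together with (4.3) for the remaining values of $n$, this proves (3.1). ∎

## 6. The planar model at low temperature

Let $d=2$, $h=0$, $q>4$ and $\varepsilon=1-p$. We bound both decay rates to first order in $\varepsilon$.

### 6.1. Finite connections: Upper bound

**Lemma 6.1.** *As $\varepsilon\to0$,*
$$\lim_{n\to\infty}\tfrac1n\log\tau(ne_1)\le2\log\varepsilon+4\varepsilon+O(\varepsilon^2).$$

*Proof.* Let $\Phi^*$ be the free measure with the dual edge weight $q/v$. For all $q\geq 1$ and all $p$ above the self-dual point, Borgs and Chayes [BC, (1.11) and (1.14)] proved that
$$\lim_n\tfrac1n\log\tau(ne_1)=2\lim_n\tfrac1n\log\Phi^*(0\leftrightarrow ne_1).$$
For the dual weight, the two probabilities in (2.1) are $p^*=q/(q+v)\le q\varepsilon$ and $\varepsilon$. The bounds below hold in every finite box, and hence for $\Phi^*$.

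Let $\gamma$ be a self-avoiding path from $0$ to $ne_1$, and condition on its first $i-1$ edges being open. The other edges are dominated by Bernoulli percolation with parameter $p^*$.

For the endpoints of the $i$-th edge to be connected without it, another edge at $\gamma_i$ must be open. So the $i$-th edge is open with conditional probability at most
$$z=\varepsilon+3q^2\varepsilon^2.$$
If $\gamma_i$ sets a new maximum of the first coordinate, its only neighbor on the earlier path is $\gamma_{i-1}$. Such a connection then requires a path of two unconditioned open edges from $\gamma_i$, and the bound improves to $\varepsilon+9q^3\varepsilon^3$. There are at least $n$ steps of this kind, so
$$\Phi^*(0\leftrightarrow ne_1)\le(\varepsilon+9q^3\varepsilon^3)^n\,z^{-n}\sum_\gamma z^{|\gamma|}.$$

Let $\lambda=(1-2z-3z^2)/z$. For small $z$, we have $\rho=z(\lambda+\lambda^{-1}+2)<1$. Summing over all walks, with weight $\lambda^{\pm1}$ for the steps $\pm e_1$, gives $\sum_\gamma z^{|\gamma|}\le\lambda^{-n}/(1-\rho)$. Since $z\lambda=1-2\varepsilon+O(\varepsilon^2)$, the claim follows. ∎

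### 6.2. Covariance: Lower bound

Fix $H\geq 1$, and let $\mathcal I_H$ be the set of nonempty integer intervals contained in $[-H,H]$. Define a symmetric matrix indexed by $\mathcal I_H$ by
$$\mathcal M_H(I,I')=\mathbf 1_{|I\triangle I'|=1}+(q-2)\,\mathbf 1_{I=I',\ |I|=1},$$
and let $\mu_H$ be its largest eigenvalue.

**Lemma 6.2.** *For fixed $H$, as $\varepsilon\to0$,*
$$\liminf_{n\to\infty}\tfrac1n\log\Gamma(ne_1)\ge2\log\varepsilon+\mu_H\,\varepsilon-o(\varepsilon).$$

*Proof.* All error terms below are uniform in $n$. A *strip* is a set
$$A=\{(i,y):0\le i\le n,\ y\in I_i\},$$
where $I_i\in\mathcal I_H$, $I_0=I_n=\{0\}$ and $|I_i\triangle I_{i+1}|\le1$. Call $i$ a *step* if $I_i\ne I_{i+1}$, and a *neck* if $I_i=I_{i+1}$ is a singleton. Let $s$ and $t$ be the numbers of steps and necks. Then $|\partial A|=2n+4+s$. At most $t+2s$ edges inside $A$ lie on no unit square of $A$.

*The probability of a strip.* Suppose that these edges are open, and that each unit square of $A$ has at most one closed edge. Then $A$ is connected by open edges.

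By (2.1), closed edges are dominated by Bernoulli percolation with parameter $q\varepsilon$. A given square therefore has two closed edges with probability at most $6q^2\varepsilon^2$. The endpoints of a given edge fail to be connected without it with probability at most $3q\varepsilon$. So this edge is closed with probability at most $\varepsilon+3q^2\varepsilon^2$.

We apply the FKG inequality, and then close the edges of $\partial A$, each with conditional probability at least $\varepsilon$. This gives
$$\Phi(C_0=A)\ge\varepsilon^{2n+4+s}\,(1-\varepsilon-3q^2\varepsilon^2)^{t+2s}\,(1-6q^2\varepsilon^2)^{2Hn}.\tag{6.1}$$

*Cutting at necks.* Any set of necks $j_1<\dots<j_k$ defines a chain, by $B_i=A\cap\{z_1\le j_i\}$ and $B_{k+1}=A$. Different strips or different sets of necks give different chains. Closing the edge at a neck creates one new cluster, so
$$\Phi(\mathcal E_{\mathbf B})=(q/v)^k\,\Phi(C_0=A)\ge(q\varepsilon)^k\,\Phi(C_0=A).$$

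Here $T(B_i)$ is a single vertex $a$. The vertex $a+e_2$ is joined to the half-plane $\{z_2>H\}$ by a vertical segment of length at most $2H$ that avoids $A$. By comparison with Bernoulli percolation, $\Phi^A(a+e_2\leftrightarrow\infty)\ge1-o(1)$. As $\kappa\to(q-1)/q$, we get
$$w(B_i,B_{i+1})\ge\frac{q-1}q-o(1).$$
In the same way, using the half-plane $\{z_1\ge n\}$, we get $\Phi^{B_k}(ne_1\leftrightarrow\infty)\ge1/2$.

*Summation.* We apply Proposition 4.3 and sum over the sets of necks. In view of (6.1), each step contributes a factor $(1-o(1))\varepsilon$, and each neck contributes
$$(1-\varepsilon-3q^2\varepsilon^2)\big(1+(q-1-o(1))\varepsilon\big)=1+(q-2-o(1))\varepsilon .$$
Summing over strips, we obtain, for some $\varepsilon'=(1-o(1))\varepsilon$,
$$\Gamma(ne_1)\ge\tfrac12\,\varepsilon^{2n+4}\,(1-6q^2\varepsilon^2)^{2Hn}\ (\mathrm{Id}+\varepsilon'\mathcal M_H)^n(\{0\},\{0\}).$$
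The matrix $\mathrm{Id}+\varepsilon'\mathcal M_H$ is nonnegative and irreducible, with positive diagonal. The Perron–Frobenius theorem gives the claim. ∎

### 6.3. Proof of Theorem 3.5

Since $q>4$, the number $r=2/(q-2)$ is smaller than $1$. Let $F(I)=r^{|I|}$ and $\mu=2(r+r^{-1})$.

If $I$ contains neither $H$ nor $-H$, then $(\mathcal M_HF)(I)=\mu F(I)$. For singletons, this uses $q-2=2/r$. The sum of $F(I)^2$ over the remaining intervals is bounded uniformly in $H$, whereas $\sum_IF(I)^2\ge(2H+1)r^2$. The Rayleigh quotient of $F$ therefore gives $\mu_H\ge\mu-O(1/H)$.

By Lemmas 6.1 and 6.2, the left-hand side in Theorem 3.5 is at least $\mu_H-4$ for every $H$. Letting $H\to\infty$, it is at least
$$\mu-4=q-2+\frac4{q-2}-4=\frac{(q-4)^2}{q-2}.\qquad∎$$
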